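\documentclass[12pt]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\sss}{{\mathbb S}}
\newcommand{\aaa}{{\mathbb A}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Boundary lines and projections of the sphere graph]
{Boundary lines and projections of the sphere graph to the arc graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowditch and Iezzi defined a canonical projection from the sphere graph
of a doubled handlebody to the arc graph of a surface.
They showed that it is a coarsely lipschitz retraction, and that it
coarsely agrees with nearest point projection.
We give short proofs of both statements, with smaller constants in the
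first.
The point is that the projection of a sphere is coarsely determined by
a finite set: the lifts of boundary curves of the surface which are
forced to cross a given lift of the sphere.
\end{abstract}

\maketitle

\section{Introduction}\label{SA}

Let $S$ be a compact connected orientable surface with non-empty
boundary, whose fundamental group, $F$, is free of rank $g\ge 2$.
Write $M$ for the double of the handlebody $S\times[0,1]$.
The inclusion of $S\equiv S\times\{0\}$ in $M$ identifies $\pi_1(M)$
with $F$.
The vertices of the \emph{sphere graph}, $\sss$, are the homotopy
classes of \emph{essential} spheres in $M$, that is, embedded 2-spheres
which bound no ball.
The vertices of the \emph{arc graph}, $\aaa$, are the homotopy classes
of \emph{essential} arcs in $S$, that is, properly embedded arcs which
cannot be homotoped into $\partial S$.
(Endpoints are free to move in $\partial S$.)
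In each graph, an edge of length one joins any two distinct classes with
disjoint representatives.
We write $d_\sss$ and $d_\aaa$ for the path metrics.
(For $g=1$, both graphs are points and there is nothing to prove.)

The sphere graph is isomorphic to the free splitting graph of $F$
\cite{AS}, and is hyperbolic \cite{HanM,HilH}.
Sending an arc $\alpha$ to the double of the disc $\alpha\times[0,1]$
gives a map of graphs, $\iota:\aaa\longrightarrow\sss$.
For surfaces with one boundary component, Hamenst\"adt and Hensel
\cite{HamH} showed that $\iota$ is an isometric embedding, using a
retraction which depends on an auxiliary arc system.
Bowditch and Iezzi \cite{BI} studied the following canonical
retraction, as did Forlini \cite{F}, independently, in the case of one
boundary component.

All maps $f:S\longrightarrow M$ will be homotopic to the inclusion.
(Any other homotopy class inducing an isomorphism of fundamental groups
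is carried to this one by a homeomorphism of $M$ \cite{L2}.)
Let $\Sigma\subseteq M$ be a \emph{sphere system}: a non-empty finite
disjoint union of essential spheres.
Call $f$ \emph{efficient} with respect to $\Sigma$ if $f$ and
$f|\partial S$ are transverse to $\Sigma$, and
$|\partial S\cap f^{-1}(\Sigma)|$ is least among such maps.
Let $\Phi(\Sigma)$ be the set of classes of arc components of
$f^{-1}(\Sigma)$, as $f$ ranges over all efficient maps.
We will see that these arcs are essential.
Homotopic essential spheres are ambient isotopic \cite{L1}, so
$\Phi(\sigma)$ is well defined for a vertex $\sigma\in V(\sss)$.

\begin{thm}\label{A1}
Each set $\Phi(\sigma)$ is non-empty and has diameter at most $3$, and
$\Phi(\iota\alpha)=\{\alpha\}$ for all $\alpha\in V(\aaa)$.
For any choice of elements $\phi(\sigma)\in\Phi(\sigma)$, and all
$\sigma,\sigma'\in V(\sss)$,
$$ d_\aaa(\phi(\sigma),\phi(\sigma'))\le d_\sss(\sigma,\sigma')+2. $$
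\end{thm}

This is the first main result of \cite{BI}, where the constants are $7$
and $6$ in place of $3$ and $2$.
For the second, write $\Psi(\sigma)=\iota\Phi(\sigma)$, and let
$\Pi(\sigma)$ be the set of vertices of $\iota\aaa$ nearest to $\sigma$.

\begin{thm}\label{A2}
There is a bound on $\diam(\Psi(\sigma)\cup\Pi(\sigma))$ which holds
for all $\sigma\in V(\sss)$ and depends only on $g$.
\end{thm}

To compare two efficient maps, Bowditch and Iezzi pull the sphere back
under a homotopy between them, and apply Dehn's Lemma and a result of
Masur and Schleimer on discs in $I$-bundles \cite[Lemma 12.20]{MS}.
We do not use the homotopy.
Instead, we note that a lift of $\sigma$ determines a finite set, $X$,
of boundary components of the universal cover of $S$, and that the arcs
of any efficient map join the elements of $X$ in pairs.
(Forlini also exploits the fact that efficient maps have the same
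behaviour on the boundary.)
Two arc systems which pair off the same finite set must be close in
$\aaa$.
This is Lemma \ref{B4}, which we prove directly by comparing
intersection numbers.
The underlying principle, that arcs taken alternately from two distant
systems cannot close up in the universal cover, is not new.
Sisto \cite[Lemma 2.4]{Si} proved a statement of this kind and used it
to shorten the proof of the result of Masur and Schleimer.
Lemma \ref{B4} should be regarded as a variant of his lemma.
The removal of backtracking in Lemma \ref{B1}, and its use along a
geodesic to get the multiplicative constant $1$, follow \cite{BI}.

The larger saving is in Theorem \ref{A2}.
As in \cite{BI}, we join $\sigma$ to $\Psi(\sigma)$ by a quasigeodesic
along which $\Phi$ is coarsely constant.
There, this is a surgery path, and most of the work goes into keeping two
spheres and a singular surface simultaneously in good position.
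Here, it is a folding path, and no such adjustments are needed: the arcs
we start with pair off the set $X$ at every stage.
The one deep result we quote is that $\sss$ is hyperbolic and folding
paths are quasigeodesic (Theorem \ref{C1}).
It takes the place of the corresponding result for surgery paths
\cite{HilH}, which is quoted in \cite{BI}.
It is not used for Theorem \ref{A1}.

\section{The main construction}\label{SB}

The group $F$ acts on the universal covers, $\tilde S$ and $\tilde M$,
and each map $f$ has an equivariant lift,
$\tilde f:\tilde S\longrightarrow\tilde M$.
A \emph{boundary line} is a component of $\partial\tilde S$.
Its stabiliser is infinite cyclic.
An arc in $S$ is essential if and only if a lift of it joins distinct
boundary lines, and in that case these two lines determine its class.

Let $\Sigma$ be a sphere system.
The lifts of its components have trivial stabilisers, and cut $\tilde M$
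into simply connected pieces.
They are the edges of a dual tree, $T_\Sigma$.
Since the spheres are essential, $F$ fixes no vertex of this tree.
If $f$ is transverse to $\Sigma$, then each boundary line traces out,
via $\tilde f$, an edge path in $T_\Sigma$, which is either constant or
bi-infinite.
We say that the line \emph{backtracks} if this path crosses the same edge
twice in succession.
A path in a tree which does not backtrack crosses no edge twice at all.

\begin{lem}\label{B1}
\emph{(1)} The map $f$ is efficient with respect to $\Sigma$ if and only
if no boundary line backtracks in $T_\Sigma$.
In that case, it is efficient with respect to each component of $\Sigma$.

\emph{(2)} If $\sigma,\tau$ are disjoint essential spheres, and $f$ is
efficient with respect to $\sigma$, then there is a map $f'$, efficient
with respect to $\tau$, with $(f')^{-1}(\sigma)=f^{-1}(\sigma)$.
\end{lem}

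\begin{proof}
A boundary line which backtracks contains a segment, $c$, whose
endpoints map to the same lift, $t$, of a component $\tau$ of $\Sigma$,
and whose interior maps into a complementary piece.
Since $t$ has trivial stabiliser, $c$ embeds in $\partial S$.
Since the piece is simply connected, we can homotope $f|c$ into $\tau$,
and then just across it, without meeting $\Sigma\setminus\tau$.
Extend this homotopy over a small neighbourhood of $c$ in $S$, still
avoiding $\Sigma\setminus\tau$, and restore transversality.
This move removes two points of $\partial S\cap f^{-1}(\Sigma)$, and
leaves $f^{-1}(\Sigma\setminus\tau)$ unchanged.

(1) The move shows that an efficient map has no backtracking.
Conversely, if there is no backtracking, then each boundary line traces
out either a vertex or the axis of its stabiliser.
So $|\partial S\cap f^{-1}(\Sigma)|$ is the sum of the translation
lengths of the boundary curves on $T_\Sigma$.
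This number does not depend on $f$, so it is the value taken by the
efficient maps.
The last assertion follows, since no boundary line crosses any lifted
sphere twice.

(2) Perturb $f$ near $f^{-1}(\tau)$ to make it transverse to $\tau$, and
apply the move, with $\Sigma=\sigma\cup\tau$, for as long as possible.
No boundary line crosses a lift of $\sigma$ twice, so $t$ is always a
lift of $\tau$, and $f^{-1}(\sigma)$ never changes.
The final map is efficient by (1).
\end{proof}

\begin{defn}
Given an edge $e$ of a simplicial $F$-tree, let $X(e)$ be the set of
boundary lines whose stabilisers translate along an axis containing $e$.

An \emph{arc system} is a finite set of pairwise adjacent vertices of
$\aaa$.
It \emph{spans} a set $X$ of boundary lines if every element of $X$ is
joined to another element of $X$ by a lift of an arc of the system.
\end{defn}

If $s$ is a lift of a sphere $\sigma$, viewed as an edge of $T_\sigma$,
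then $X(s)$ is defined without reference to any map $f$.

\begin{lem}\label{B2}
Let $s$ be a lift of an essential sphere $\sigma$, and let $f$ be
efficient with respect to $\sigma$.
Then $X(s)$ is finite and non-empty, and the arcs of $\tilde f^{-1}(s)$
join its elements in pairs.
In particular, the arcs of $f^{-1}(\sigma)$ are essential, and their
classes form an arc system, $A(f,\sigma)$, which spans $X(s)$.
\end{lem}

\begin{proof}
The 1-manifold $\tilde f^{-1}(s)$ projects homeomorphically to
$f^{-1}(\sigma)$, so it is compact.
By Lemma \ref{B1}, it meets each element of $X(s)$ exactly once, and
misses all other boundary lines.
It only remains to see that it contains an arc.

The closed components of $f^{-1}(\sigma)$ lift to closed curves, so they
bound discs in $S$.
The complement in $\tilde S$ of the lifts of these discs is connected
and $F$-invariant.
If there were no arcs, it would map into a single piece of $\tilde M$,
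and $F$ would fix a vertex of $T_\sigma$.
\end{proof}

We can now state the main result of this section.

\begin{thm}\label{B3}
If $f,f'$ are efficient with respect to a sphere system $\Sigma$, then
some arc of $f^{-1}(\Sigma)$ is at distance at most $1$ in $\aaa$ from
some arc of $(f')^{-1}(\Sigma)$.
Hence $\diam\Phi(\Sigma)\le 3$.
\end{thm}

The proof rests on a fact about the surface alone.

\begin{lem}\label{B4}
If two arc systems, $A$ and $B$, span the same non-empty finite set $X$,
then $d_\aaa(\alpha,\beta)\le1$ for some $\alpha\in A$ and $\beta\in B$.
\end{lem}

\begin{proof}
Give the interior of $S$ a complete hyperbolic metric of finite area.
Boundary lines then correspond to parabolic points on the circle at
infinity of ${\mathbb H}^2$, and we realise arcs as geodesics running
between cusps.
Two such geodesics cross finitely often, and they do not cross at all
precisely when their distance in $\aaa$ is at most $1$.
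By an \emph{$A$-line} we mean a lift to ${\mathbb H}^2$ of an arc of
$A$, and similarly for $B$.
No two $A$-lines cross, and no two $B$-lines cross.
Call an $A$-line a \emph{side} if both its endpoints lie in $X$.
There are finitely many sides, and each point of $X$ is an endpoint of a
side.

Suppose, for contradiction, that every arc of $A$ crosses every arc
of $B$.
Choose $\beta\in B$ so that its total number of crossings with the arcs
of $A$ is least.
Each side is crossed by at least one, and at most finitely many, lifts
of $\beta$.
Among the open half-planes bounded by lifts of $\beta$ which cross a
side, let $P$ be minimal under inclusion.
Write $b$ for the lift bounding $P$, and $I$ for the open interval at
infinity of $P$.
We claim:
\begin{equation}\tag{$*$}
\text{every side with an endpoint in $I$ crosses $b$.}
\end{equation}
Otherwise the side would lie in $P$.
A lift of $\beta$ crossing it would then also lie in $P$, contrary to
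minimality.

Since $b$ crosses a side, there is a point $x\in X\cap I$.
Let $c$ be a $B$-line joining $x$ to another point of $X$.
It does not cross $b$, so it lies in $P$.

Every $A$-line, $a$, which crosses $c$ also crosses $b$.
For if not, $a$ lies in $P$, and so bounds a half-plane $P'\subseteq P$.
One endpoint of $c$ lies in the open interval at infinity of $P'$, and
hence in $I$.
By $(*)$, a side with this endpoint crosses $b$.
To do so it must leave $P'$, and therefore cross $a$, which is
impossible.

On the other hand, a side with endpoint $x$ crosses $b$, by $(*)$, and
does not cross $c$, with which it shares an endpoint.
So $c$ crosses strictly fewer $A$-lines than $b$ does.
This contradicts the choice of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B3}]
Let $s$ be a lift of a component, $\sigma$, of $\Sigma$.
By Lemmas \ref{B1} and \ref{B2}, both $A(f,\sigma)$ and $A(f',\sigma)$
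span $X(s)$, so Lemma \ref{B4} gives the first statement.
The second follows, since the arcs of $f^{-1}(\Sigma)$ are pairwise
disjoint, as are those of $(f')^{-1}(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A1}]
By Lemma \ref{B2} and Theorem \ref{B3}, $\Phi(\sigma)$ is non-empty and
has diameter at most $3$.

Under the inclusion of $\tilde S$ in $\tilde M$, the preimage of a lift,
$s$, of $\iota\alpha$ is a single lift of $\alpha$.
So no boundary line backtracks, and $X(s)$ consists of the two lines
joined by this lift.
By Lemma \ref{B2}, every efficient map gives just one arc, and it is
homotopic to $\alpha$.
Thus $\Phi(\iota\alpha)=\{\alpha\}$.

The inequality is trivial if $\sigma=\sigma'$.
Otherwise, let $\sigma=\sigma_0,\sigma_1,\ldots,\sigma_n=\sigma'$ be a
geodesic in $\sss$, realised so that consecutive spheres are disjoint.
Choose efficient maps, $f_0$ and $f'$, with
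$\phi(\sigma)\in A(f_0,\sigma_0)$ and
$\phi(\sigma')\in A(f',\sigma_n)$.
Lemma \ref{B1}(2) successively gives maps $f_1,\ldots,f_n$, where $f_i$
is efficient with respect to $\sigma_i$, and
$f_i^{-1}(\sigma_{i-1})=f_{i-1}^{-1}(\sigma_{i-1})$.
The non-empty systems $A(f_{i-1},\sigma_{i-1})$ and $A(f_i,\sigma_i)$
are then realised disjointly.
It follows that every arc of $A(f_n,\sigma_n)$ is within distance $n$ of
$\phi(\sigma)$.
By Theorem \ref{B3}, one of these arcs is within distance $1$ of an arc
of $A(f',\sigma_n)$, and so within distance $2$ of $\phi(\sigma')$.
\end{proof}

As in \cite{BI}, we also recover the result of Hamenst\"adt and Hensel.

\begin{cor}\label{B5}
If $\sigma\in V(\sss)$, $\alpha\in\Phi(\sigma)$ and $\beta\in V(\aaa)$,
then $d_\aaa(\alpha,\beta)\le d_\sss(\sigma,\iota\beta)$.
In particular, $\iota$ is an isometric embedding.
\end{cor}

\begin{proof}
Take $\phi(\sigma)=\alpha$ and $\sigma'=\iota\beta$ in the above
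argument, and note that $A(f_n,\sigma_n)=\{\beta\}$.
For the last statement, put $\sigma=\iota\alpha$, and recall that
$\iota$ does not increase distances.
\end{proof}

We remark that Lemma \ref{B4} does not require the arc systems to come
from efficient maps.
Any arc system which spans $X(s)$ locates $\Phi(\sigma)$ to within
distance $3$.
This is what we use in the next section.

\section{Nearest point projection}\label{SC}

We now prove Theorem \ref{A2}.
We begin by recalling what we need about folding.

A \emph{free splitting} is a simplicial metric tree with a minimal
isometric action of $F$, having trivial edge stabilisers and no global
fixed point.
Vertices of valence two are allowed.
On collapsing all but one orbit of edges, we obtain the tree $T_\tau$
for a unique $\tau\in V(\sss)$ \cite{AS}.
We call $\tau$ a \emph{collapse} of the splitting.
A \emph{morphism} of free splittings is an equivariant map such that
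each edge can be cut into finitely many segments which are mapped
isometrically.
Thus morphisms do not increase distances.
A morphism is \emph{optimal} if, at every point, there are two directions
with distinct images.

\begin{thm}\label{C1}
\emph{\cite{HanM,BF}}
The graph $\sss$ is hyperbolic, and there is a constant $R$, depending
only on $g$, with the following property.
Let $h:T\longrightarrow T'$ be an optimal morphism of free splittings,
and let $\sigma,\sigma'$ be collapses of $T,T'$ respectively.
Then each vertex of any geodesic from $\sigma$ to $\sigma'$ lies within
distance $R$ of a collapse of some free splitting, $U$, such that $h$ is
a composition of morphisms $T\longrightarrow U\longrightarrow T'$.
\end{thm}

This is due to Handel and Mosher, and, for general optimal morphisms, to
Bestvina and Feighn (see the appendix to \cite{BF}).
A convenient reference is \cite{Ho}, taking the free factor system there
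to be empty.
By Section 1.3 and Proposition 1.1 of that paper, $h$ guides a folding
path, which consists of free splittings through which $h$ factors.
By its Theorem 2.1, the collapses of these splittings form a uniform
unparameterised quasigeodesic in $\sss$.
The statement above then follows from the stability of quasigeodesics.

We will show:

\begin{prop}\label{C2}
Let $\sigma\in V(\sss)$ and $\alpha\in\Phi(\sigma)$.
There is a free splitting $T$, with $\iota\alpha$ as a collapse, and an
optimal morphism $h:T\longrightarrow T_\sigma$, with the following
property.
If $h$ is a composition of morphisms of free splittings,
$T\longrightarrow U\longrightarrow T_\sigma$, and $\tau$ is a collapse
of $U$, then every arc of $\Phi(\tau)$ is within distance $3$
of $\alpha$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{A2}, given Proposition \ref{C2}]
Let $\delta=\delta(g)$ be an integer such that each side of a geodesic
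triangle in $\sss$ lies in the $\delta$-neighbourhood of the other two.
Let $\alpha\in\Phi(\sigma)$ and $\iota\beta\in\Pi(\sigma)$.
By Corollary \ref{B5}, there is a geodesic triangle with vertices
$\sigma,\iota\alpha,\iota\beta$ whose side $[\iota\alpha,\iota\beta]$
lies in $\iota\aaa$.
If $d_\sss(\sigma,\iota\beta)>\delta$, consider the vertex of
$[\iota\beta,\sigma]$ at distance $\delta+1$ from $\iota\beta$.
It is at distance $\delta+1$ from $\iota\aaa$, and so within $\delta$ of
$[\iota\alpha,\sigma]$.
In any case, therefore, $\iota\beta$ is within $2\delta+1$ of a vertex of
$[\iota\alpha,\sigma]$.

By Theorem \ref{C1}, we get
$d_\sss(\tau,\iota\beta)\le 2\delta+1+R$ for some $\tau$ as in
Proposition \ref{C2}.
An arc of $\Phi(\tau)$ is then within $3$ of $\alpha$, and, by Corollary
\ref{B5}, within $2\delta+1+R$ of $\beta$.
So $d_\sss(\iota\alpha,\iota\beta)\le 2\delta+R+4$.
Since $\alpha$ and $\beta$ were arbitrary, the diameter of
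$\Psi(\sigma)\cup\Pi(\sigma)$ is at most twice this.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C2}]
Choose an efficient map $f$ with $\alpha\in A=A(f,\sigma)$.
Let $T$ be the tree dual to the lifts to $\tilde S$ of all the arc
components of $f^{-1}(\sigma)$, parallel arcs included.
Give the edges of $T$ and $T_\sigma$ length one.
The edge stabilisers of $T$ are trivial, and collapsing all edges except
those coming from one representative of $\alpha$ gives
$T_{\iota\alpha}$.

A vertex of $T$ is a complementary region of the lifted arcs.
This region stays connected when we delete the discs bounded by lifts of
closed components of $f^{-1}(\sigma)$, and what remains is mapped by
$\tilde f$ into one piece of $\tilde M$.
We thus get a morphism $h:T\longrightarrow T_\sigma$, sending the edge
dual to an arc of $\tilde f^{-1}(s)$ onto the edge $s$.

If a boundary line, $x$, meets none of the lifted arcs, then its
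stabiliser fixes a vertex of $T$.
Otherwise, it traces out a bi-infinite path, $L_x$, in $T$.
By Lemma \ref{B1}, $h$ maps this path isometrically into $T_\sigma$.
In particular, $L_x$ is the axis of the stabiliser of $x$.
Note that the edge dual to an arc from $x$ to $y$ lies in both $L_x$
and $L_y$.
So these axes cover $T$, which shows that $T$ is minimal and that $h$ is
optimal.

Now suppose that $h$ factors through a morphism
$k:T\longrightarrow U$, and that $\tau$ is a collapse of $U$.
Since $h$ is isometric on each $L_x$, so is $k$.
Therefore $k(L_x)$ is the axis in $U$ of the stabiliser of $x$, while the
stabilisers of the remaining boundary lines fix points of $U$.
Let $e$ be an edge of $U$ which survives as an edge, $t$, of $T_\tau$,
and let $p$ be an interior point of $e$.
Collapsing takes an axis either onto an axis or to a point, so
$$ X(t)=X(e)=\{\,x \mid p\in k(L_x)\,\}. $$
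Given $x$ in this set, choose an edge of $L_x$ whose image contains $p$.
This edge is dual to a lift of an arc of $A$, joining $x$ to some other
boundary line, $y$.
It also lies in $L_y$, so $y\in X(t)$.
In other words, $A$ spans $X(t)$.

Finally, let $f'$ be any map which is efficient with respect to $\tau$.
By Lemma \ref{B2}, $X(t)$ is finite and non-empty, and $A(f',\tau)$ spans
it too.
By Lemma \ref{B4}, some arc of $A(f',\tau)$ is within distance $1$ of
some arc of $A$.
Hence every arc of $A(f',\tau)$ is within distance $3$ of $\alpha$.
\end{proof}

\end{document}
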